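# A Classification of Planar Bipartite Holant Problems with Symmetric Signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the problems $\text{Pl-Holant}(\mathcal F\mid\mathcal G)$, where $\mathcal F$ and $\mathcal G$ are arbitrary finite sets of symmetric Boolean signatures with algebraic complex values. Each problem is #P-hard, or belongs to one of five explicit polynomial-time families, or is a *rigid* exact covering problem. Rigid problems lie in $\mathrm{FP}^{\mathrm{NP}}$, and we solve all of them outside one parameter range by linear programming. They do not occur when all arities are equal, or when a ternary equality is present. In particular, we obtain an explicit FP versus #P-hard dichotomy on planar $k$-regular bipartite graphs for every $k$. Cai and Fan had settled the case of one rational ternary signature against the ternary equality.

## 1 Introduction

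A signature grid is a graph in which each vertex $v$ carries a function $f_v$, its signature, of the Boolean values on the incident edges. The Holant problem asks for
$$\sum_{\sigma:E\to\{0,1\}}\ \prod_v f_v(\sigma|_{E(v)}).$$
In $\text{Pl-Holant}(\mathcal F\mid\mathcal G)$ the graph is plane and bipartite, with signatures from $\mathcal F$ on the left and from $\mathcal G$ on the right.

Cai, Fu, Guo and Williams [CFGW22] classified planar Holant problems with symmetric signatures when no bipartition is imposed. A bipartition restricts the available gadgets severely. For example, a $k$-regular gadget whose dangling edges all leave one side has arity divisible by $k$. Fan and Cai [FC20] and Cai, Fan and Liu [CFL21] got around this for $\text{Holant}(f\mid =_3)$ by splitting a rank-one gadget into two unary signatures. Cai and Fan [CF23] made the splitting planar through their 3-way edge matching theorem. They classified $\text{Pl-Holant}(f\mid =_3)$ for rational symmetric ternary $f$.

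More recently, Liu [Liu26] classified $\text{Holant}(f\mid =_3)$ for complex symmetric ternary $f$ on general graphs. Liu, Meng and Wang [LMW26] classified complex Boolean Holant problems with neither planarity nor a bipartition. Neither theorem gives hardness on planar bipartite graphs. For asymmetric signatures in that setting there are undecidability results [Und26].

We treat all finite symmetric $\mathcal F$ and $\mathcal G$. Weights are complex, arities are arbitrary, and neither side needs to contain an equality. The result is an $\mathrm{FP}^{\mathrm{NP}}$ versus #P-hard dichotomy, a form that also appears in [MWX25]. It is an explicit FP versus #P-hard dichotomy outside a specified range of exact covering problems. Within that range we do not know whether the NP oracle can be removed.

The proof produces an invertible binary signature on each side, which removes the bipartition, and then applies [CFGW22]. There are two main tools. A transport lemma moves unwanted tensor factors across edges; it replaces the 3-way edge matching theorem and works for all degrees. A contraction argument shows that the last nonzero member of a sequence of contractions gains symmetry; it handles the case where no unary signature can be split off.

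Several ingredients have precedents. Inverse gadgets come from [CKW12], and the nonuniform absorption of tensor factors follows [LW18]. Balancing faces along a dual spanning tree is used in [MR01, CFGW22]. Our degree count extends those of [CGW16, CFL21], and our use of Euler's formula is modeled on [CFGW22].

## 2 Preliminaries and Our Main Theorem

Values are algebraic complex numbers, reductions are polynomial-time Turing reductions, and parallel edges are allowed. We discard zero signatures from $\mathcal F$ and $\mathcal G$ and ignore nonzero scalar factors. An assignment is *satisfying* if its weight is nonzero.

A symmetric signature is written $f=[f_0,\dots,f_n]$, by Hamming weight. The entries $f_1,\dots,f_{n-1}$ are *inner*. We call $f$ *diagonal* if they all vanish, and a *weighted equality* if also $f_0f_n\ne0$. It is *degenerate* if $f=u^{\otimes n}$ for a unary $u$. The *pins* are $\delta_0=[1,0]$ and $\delta_1=[0,1]$. For $0<j<n$, the *exact* signature $\mathrm{Ex}_{j,n}$ is the indicator of weight $j$ on $n$ inputs. We write $\neq$ for $\mathrm{Ex}_{1,2}$.

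A change of basis (holographic transformation) applies an invertible $T$ to all left inputs and $(T^{-1})^{\mathsf T}$ to all right inputs. It preserves every Holant value. The product-type, affine and matchgate classes are denoted $\mathscr P,\mathscr A,\mathscr M$; see [CC17].

The pair $(\mathcal F,\mathcal G)$ is *separated* if, in some basis and for some $p\in[0,1]$, each $n$-ary signature in $\mathcal F$ is supported on weights $\ge pn$ and each one in $\mathcal G$ on weights $\le pn$. A signature is then *tight* if it has a nonzero entry at weight $pn$.

The pair is an *exact system* if:

- all signatures in $\mathcal G$ are diagonal, and at least one is a weighted equality;
- all signatures in $\mathcal F$ are diagonal or exact, and at least one is exact.

It is *rigid* if no planar instance has two satisfying assignments that differ on an edge at an exact vertex.

An exact system has two computable parameters, $k$ and $\ell$. If $\mathcal F$ has no weighted equality, $k$ is the least arity of one in $\mathcal G$. Otherwise $k$ is the gcd of the arities of all weighted equalities in $\mathcal F\cup\mathcal G$. Let $\Lambda\le\mathbb Z^2$ be generated by the pairs $(w,n-w)$ for which some $n$-ary signature in $\mathcal F\cup\mathcal G$ is nonzero at weight $w$. Put
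$$\mathcal B_{j,n}=\{0,\dots,j-1\}\times\{0,\dots,n-j-1\}.$$
Then $\ell\le\infty$ is the greatest number of terms of a progression with difference $(1,1)$ inside $\Lambda+\bigcup_{\mathrm{Ex}_{j,n}\in\mathcal F}\mathcal B_{j,n}$.

**Theorem 1.** *Let $\mathcal F,\mathcal G$ be finite sets of symmetric signatures. Then $\text{Pl-Holant}(\mathcal F\mid\mathcal G)$ is #P-hard unless one of the following holds in some basis, possibly after exchanging $\mathcal F$ and $\mathcal G$.*

1. *All signatures in $\mathcal F$ are degenerate, or all nondegenerate signatures in $\mathcal F\cup\mathcal G$ are binary.*
2. *$\mathcal F\cup\mathcal G$ is contained in $\mathscr P$, in $\mathscr A$, or in $\mathscr M$.*
3. *Each nondegenerate $n$-ary signature in $\mathcal F$ is supported on weights $\ge n-1$, and each nondegenerate signature in $\mathcal G$ on weights $\le1$.*
4. *The pair is separated, and either one side has no tight signature, or $pn\in\{0,1,n-1,n\}$ for each tight $n$-ary signature.*
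5. *The nondiagonal signatures have the form $\mathrm{Ex}_{n-1,n}$ in $\mathcal F$ and $\mathrm{Ex}_{1,n}$ in $\mathcal G$, and the arities of the weighted equalities have gcd at least $5$.*
6. *The pair is a rigid exact system with $k>2\ell$.*

*The problem is in FP in cases (1)–(5), and in $\mathrm{FP}^{\mathrm{NP}}$ in case (6). Every exact system with $k\ge12\ell$ is rigid and in FP.*

By Toda's theorem, this identifies the #P-hard problems exactly unless the polynomial hierarchy collapses. For $2\ell<k<12\ell$ we give neither a test for rigidity nor a polynomial-time algorithm for the rigid systems. That range is absent in the following settings.

**Corollary 2.** *Suppose that all arities in $\mathcal F\cup\mathcal G$ are equal, or all are at most $4$, or $\mathcal F\cup\mathcal G$ contains $=_3$ or $=_4$. Then the problem is in FP in cases (1)–(5) and is #P-hard otherwise.*

**Corollary 3.** *For complex symmetric ternary $f$, the problem $\text{Pl-Holant}(f\mid=_3)$ is in FP if, for some $\omega$ with $\omega^3=1$, the signature $[f_0,\omega f_1,\omega^2f_2,f_3]$ is degenerate, diagonal, affine, or of one of the forms*
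$$[a,b,b,a],\qquad[a,b,-b,-a],\qquad[3a+b,-a-b,-a+b,3a-b].$$
*Otherwise it is #P-hard.*

We use the main theorem of [CFGW22] in the following form.

**Theorem 4** ([CFGW22])**.** *Suppose $\mathcal F$ contains an invertible symmetric binary signature $B$ and $\mathcal G$ contains $B^{-1}$. The problem is in FP if one of (1), (2), (3), (5) holds, or if (4) holds with $p=1/2$ and all tight signatures binary. Otherwise it is #P-hard.*

To match the original statement, choose a basis where $B$ is the binary equality. The problem becomes the non-bipartite $\text{Pl-Holant}(\mathcal F\cup\mathcal G)$. Cases (3)–(5) are the remaining tractable classes of that paper besides (1) and (2), written in the basis where $B$ is $\ne$.

**Tractability of (1)–(5).** Cases (1) and (2) are standard. Cases (3) and (5) follow from Theorem 4 after adding $\ne$ to both sides. For a separated pair, a satisfying assignment has at least $p|E|$ ones when counted on the left and at most $p|E|$ when counted on the right. Hence
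$$\text{only the entries of weight exactly }pn\text{ contribute.}\tag{A}$$
So in case (4) the problem is trivial or is solved by matchgates.

**Gadgets.** All grids and gadgets below are plane. The dangling edges, or *legs*, of a gadget are cyclically ordered and divide its outer face into *gaps*. Each leg has type L or R, and edges join opposite types. Signatures in $\mathcal F$ have L-legs and those in $\mathcal G$ have R-legs. A *symmetric signature* always has legs of one type.

A *wire* is a signature with one leg of each type, viewed as a $2\times2$ matrix. The wire $E_b=\delta_b\otimes\delta_b$ pins an edge to $b$. We write $f(g)$ for the result of attaching all legs of $g$ to $f$. For a unary $u$, let $u^\perp$ be the unary of the opposite type with $\langle u,u^\perp\rangle=0$. Given weighted equalities of opposite types, repeated attachment performs Euclid's algorithm on their arities. It yields weighted equalities of both types whose arity is the gcd.

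Suppose $\text{Pl-Holant}(\mathcal F\mid\mathcal G)$ is not #P-hard. By Zorn's lemma, fix a maximal set $\mathcal S\supseteq\mathcal F\cup\mathcal G$ of signatures, with arbitrary leg patterns, such that no finite subset defines a #P-hard planar problem. Then $\mathcal S$ contains $X$ whenever, for every finite $\mathcal T\subseteq\mathcal S$, the problem for $\mathcal T\cup\{X\}$ reduces to that for a finite subset of $\mathcal S$. In particular $\mathcal S$ is closed under gadgets.

**Lemma 5.** *Suppose that for all large $t$ the signature $X_t=\sum_\lambda\lambda^tP_\lambda(t)$ has a gadget over a fixed finite subset of $\mathcal S$, constructible in time polynomial in $t$. Here the sum is finite, $\lambda\ne0$, and the $P_\lambda$ are polynomials with signature coefficients. Then $\mathcal S$ contains:*

*(a) the value of this expression at every integer $t$;*

*(b) the leading coefficient of $P_\lambda$, if $|\lambda|$ is strictly largest;*

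*(c) all linear combinations of $P_\lambda$ and $P_\mu$, if these are the only terms, both are constant, and $\lambda/\mu$ is not a root of unity.*

*Proof.* A grid with $r$ copies of $X_t$ has value $\sum_\nu\nu^tQ_\nu(t)$. Here $\nu$ ranges over the polynomially many products of $r$ bases, and $\deg Q_\nu=O(r)$. Polynomially many consecutive values determine all $Q_\nu$ through a confluent Vandermonde system. For (a), evaluate. For (b), take the coefficient of $t^{r\deg P_\lambda}$ in $Q_{\lambda^r}$. For (c), use that the numbers $\lambda^i\mu^{r-i}$ are distinct. ∎

Applied to the powers of a matrix, (a) gives its inverse if it has one. It also gives the *idempotent* of the matrix, the projection onto the part where it is invertible. Part (b) gives the nilpotent part of a $2\times2$ Jordan block.

We say that $\mathcal S$ *has binaries* if it contains invertible symmetric binary signatures $B,C$ of types L and R. Then $B^{-1}=C(BC)^{-1}\in\mathcal S$, and Theorem 4 puts $(\mathcal F,\mathcal G)$ in one of the cases (1)–(5).

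## 3 Planar Transport

A *load system* is a finite set $\Sigma$ of symmetric signatures, each with a *load* in an abelian group $A$, such that $\varphi_1\otimes\dots\otimes\varphi_r\in\mathcal S$ whenever the loads of $\varphi_1,\dots,\varphi_r\in\Sigma$ sum to zero. We use two kinds. Either $A$ is finite, or $\Sigma=\{\varphi,\psi\}$ with $\varphi\otimes\psi\in\mathcal S$ and loads $\pm1\in\mathbb Z$.

In a grid over $\mathcal S\cup\Sigma$, each $\Sigma$-vertex places a *mark*, carrying its load, in one of its corners. By symmetry any corner may be used.

Suppose the marks in a face or gap have total load zero. Then some run of consecutive marks has load zero and length at most $|A|$, or length $2$ if $A=\mathbb Z$. Join these corners by a star inside the face and contract it. This merges their vertices into one $\mathcal S$-vertex and preserves planarity and the value. Repeating this *discharges* the face, using a fixed finite subset of $\mathcal S$.

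For finite $A$, a symmetric signature is *virtual* if it has a gadget over $\mathcal S\cup\Sigma$ with all marks in one gap. It can be added to $\Sigma$ with the total load of those marks, and its $|A|$-th tensor power is in $\mathcal S$. If $f$ and $g$ are virtual then so is $f(g)$: attach them with their marked gaps adjacent.

**Lemma 6 (transport).**

*(a) Let $A$ be finite and $\varphi\in\Sigma$. Suppose an invertible wire has a gadget over $\mathcal S\cup\Sigma$ with all marks in its two gaps, and the mark of one copy of $\varphi$ can be put in either gap without changing the wire. Then $\varphi\in\mathcal S$.*

*(b) Let $\varphi,\psi$ be symmetric, of opposite types and equal arity $c\ge2$, with $\varphi\otimes\psi\in\mathcal S$. Suppose that joining them along $c-1$ edges gives an invertible wire. Let $\mathcal T\subseteq\mathcal S$ be finite. If the total loads of the nonzero grids over $\mathcal T\cup\{\varphi,\psi\}$ form a group, then the problem for this set reduces to that for a finite subset of $\mathcal S$.*

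*(c) For $\varphi,\psi$ as in (b), if some nonzero grid over $\mathcal S\cup\{\varphi\}$ uses $\varphi$, then $\psi\in\mathcal S$.*

*Proof.* Let $W$ be the wire and $a$ the load of $\varphi$. In (a), a chain of $N=|A|$ copies has load zero in both gaps. So $W^N$ and $W^{-N}$ lie in $\mathcal S$. Move one mark of $\varphi$ across the chain and append $W^{-N}$. The result is an identity wire with loads $a$ and $-a$ in its gaps, and repetition gives every multiple of $a$. In (b), putting both marks in one gap shows $W\in\mathcal S$. Putting them in different gaps and appending $W^{-1}$ gives identity wires with loads $(1,-1)$ and $(-1,1)$.

Take a grid of total load zero over $\mathcal T\cup\{\varphi\}$ in (a), or over $\mathcal T\cup\{\varphi,\psi\}$ in (b). Insert these wires along a spanning tree of the dual graph, from the leaves to the root, until every face has load zero. Then discharge every face. The new grid has polynomial size and the same value.

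Let $D$ be the monoid of total loads of nonzero grids. Suppose $D$ is a group, as it always is in (a). It is cyclic, so fix nonzero grids whose loads are a generator and its negative. An instance with load outside $D$ has value zero. Any other instance is brought to load zero by adding disjoint copies of the fixed grids. This proves (a) and (b).

For (c), enlarge $\mathcal T$ so that $D$ has a positive element. If $D$ also has a negative element, it is a group and (b) applies. Otherwise every grid over $\mathcal T\cup\{\psi\}$ that uses $\psi$ has value zero. ∎

In particular, if there are virtual invertible binary signatures of both types, then $\mathcal S$ has binaries.

A *bundle* of a nonzero unary $u$ is a signature $u^{\otimes N}\in\mathcal S$ with $N\ge1$. A *projector* is a wire $u\otimes v$ with $\langle u,v\rangle\ne0$. Let $\varphi$ be symmetric of arity $n$ and of type opposite to $u$. Joining $\varphi^{\otimes N}$ and $u^{\otimes nN}$ on all legs but one shows:
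$$\text{if }u^{\otimes N},\varphi^{\otimes N}\in\mathcal S\text{ and }\varphi(u^{\otimes n})\ne0,\text{ then the projector }u\otimes\varphi(u^{\otimes(n-1)})\text{ is in }\mathcal S.\tag{B}$$

**Lemma 7.** *Suppose $(\mathcal F,\mathcal G)$ is not separated.*

*(a) If $\mathcal S$ contains a projector $u\otimes v$, then $u$ and $v$ have bundles.*

*(b) If $\mathcal S$ contains a nonzero $u^{\otimes a}\otimes w^{\otimes b}$, with $a,b\ge1$ and unaries of any types, then there is a bundle.*

*(c) If there is a bundle, then $\mathcal S$ contains a projector.*

*Proof.* Nesting $N$ copies of $u^{\otimes a}\otimes w^{\otimes b}$ gives $u^{\otimes aN}\otimes w^{\otimes bN}$. We use this throughout.

(a) Choose a basis with $u=v=\delta_0$. Choose $f\in\mathcal F$ minimizing $j/n$, where $n$ is its arity and $j$ its least supported weight. Some $m$-ary $g\in\mathcal G$ has greatest supported weight $i>jm/n$. Pinning $n-j$ legs of $f$ with $E_0$ gives $\delta_0^{\otimes(n-j)}\otimes\delta_1^{\otimes j}$. Nest $i$ copies and feed the ones, $i$ at a time, into $j$ copies of $g$. This leaves $i(n-j)$ L-legs and $j(m-i)$ R-legs, all pinned to $0$. The first number is larger, so cancellation gives an L-bundle. The other type is symmetric.

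(b) Take a signature in $\mathcal F\cup\mathcal G$ of type opposite to $u$. Attach as many copies of $u$ as possible while keeping it nonzero. The result is a scalar or a power of $u^\perp$. If no copy could be attached, we already have a bundle. Otherwise the run of $u$'s can be absorbed, leaving a bundle, or converted into a run of $u^\perp$'s. With this conversion we can make the two runs either equal, or of opposite types and not orthogonal. In the latter case cancellation gives a bundle or a projector, and (a) applies.

(c) Say the L-unary $u=\delta_0$ has a bundle $u^{\otimes N}$. Use $\Sigma=\{u\}$ and $A=\mathbb Z_N$. If a virtual R-signature is nonzero at $0\cdots0$, apply (B). Otherwise, attaching $u$'s to a member of $\mathcal G$ shows that the R-unary $\delta_1$ has a bundle. By (B) it now suffices to find a virtual L-signature that is nonzero at $1\cdots1$.

For a virtual L-signature $f$, let $(z,j)$ count the zeros and ones of its heaviest supported input. For a virtual R-signature $g$, let $(z',i)$ count those of its lightest. Since the pair is not separated, some $f,g$ satisfy $jz'>iz$. Choose them of least total arity.

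If $j\ge i$ and $z\ge z'$, then $f(g)$ has parameters $(z-z',j-i)$. The inequality persists, contrary to minimality. The case $j\le i$, $z\le z'$ is symmetric. Hence $j>i$ and $z<z'$. Attach $z'-z$ copies of $u$ to $g$, and attach the result to $f$. This gives parameters $(0,j-i)$, as required. ∎

## 4 Dichotomy Theorem

Throughout this section the pair is not separated, and each side contains a nondegenerate signature.

**Theorem 8.** *Either $\mathcal S$ has binaries, or all of $\mathcal F\cup\mathcal G$ is diagonal in some basis, or case (6) holds.*

### 4.1 Equalities of both types

Suppose $\mathcal S$ contains weighted equalities of both types, and that the least arity $d$ of one is at least $3$. By Euclid's algorithm, both types occur with arity $d$, and $d$ divides the arity of every weighted equality in $\mathcal S$. After a diagonal change of basis, the one of type R is $=_d$. Joining the two along $d-1$ edges gives an invertible diagonal wire, whose inverse turns the one of type L into $=_d$ too.

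Attaching $=_d$ to an equality replaces one leg by $d-1$ legs of the other type, or does the converse, or removes $d$ legs. So $\mathcal S$ contains every equality, with any leg pattern, whose *charge* $\#\mathrm L-\#\mathrm R$ is $0\bmod d$.

Call a function $h(x_1,\dots,x_r)$ *available with charges* $(c_1,\dots,c_r)\in\mathbb Z_d^r$ if it is realized in $\mathcal S$ by $r$ consecutive groups of legs, where group $i$ has charge $c_i$ and is forced to carry the common value $x_i$. The equalities make the choice of groups irrelevant. Available functions can be combined in planar networks. Charges add at each variable, and a variable of total charge $0$ may be summed out. For a symmetric L-signature $f\in\mathcal S$, the function $f(x_1^{a_1},\dots,x_r^{a_r})$, with $x_i$ repeated $a_i\ge0$ times, is available with charges $a_i$.

Let $h$ be binary and available with charges $(c,c')$. Apply Lemma 5(a) to its entrywise powers $h^{dt}$ and $h^{dt-1}$. We find that the indicator of its support is available with charges $(0,0)$. Its entrywise inverse on the support, $h^-$, is available with charges $(-c,-c')$. Summing out a variable of the indicator gives a diagonal wire, so:
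$$\text{if the two rows, or the two columns, of }h\text{ have support sizes }n_0\ne n_1,\text{ then }E_b\in\mathcal S\text{ whenever }n_b\ne0.\tag{C}$$

### 4.2 Dichotomy when there is no bundle

Assume there is no bundle. Then all nonzero symmetric signatures in $\mathcal S$ are nondegenerate. By Lemma 7(b), all nonzero wires in $\mathcal S$ are invertible. Fix $f\in\mathcal F$ and $g\in\mathcal G$, of arities $n$ and $m$.

**Lemma 9.** *Let $B,C$ be invertible symmetric binary signatures of types L and R. If $\mathcal S$ contains $B$, $C$ or $B\otimes C$, then $\mathcal S$ has binaries.*

*Proof.* Let $f'$ be the last nonzero signature of positive arity among $f,f(C),f(C^{\otimes2}),\dots$. Suppose $f'$ is nondegenerate. If its arity is $r\ge3$, then $f'(C)=0$. Hence $f'=\alpha u_0^{\otimes r}+\beta u_1^{\otimes r}$ with $C(u_i,u_i)=0$ and $\alpha\beta\ne0$. Two copies joined through $r-1$ copies of $C$ give $u_0\otimes u_1+u_1\otimes u_0$. So whatever its arity, $f'$ yields an invertible symmetric binary L-signature $B'$ over $\mathcal S\cup\{C\}$.

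If $C\in\mathcal S$, then $f'\in\mathcal S$ is nondegenerate and we are done. The case $B\in\mathcal S$ is symmetric, with $g'$ defined from $g$ and $B$.

Suppose $B\otimes C\in\mathcal S$. If $f'$ is nondegenerate, then $\operatorname{tr}(B'C)$ or $\operatorname{tr}((B'C)^2)$ is nonzero, so $B\in\mathcal S$ by Lemma 6(c). The same argument applies to $g'$. Otherwise $f'$ and $g'$ are both degenerate. Say they use $a\ge1$ copies of $C$ and $b\ge1$ copies of $B$. Place $b$ copies of $f'$ and $a$ copies of $g'$ side by side, with all marks in one gap, and discharge it. Lemma 7(b) gives a bundle, a contradiction. ∎

We may therefore assume $n,m\ge3$.

Identify the two leg types by $\varepsilon=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Call two legs *aligned* if the signature is then invariant under exchanging them. This is an equivalence relation. Two legs of opposite types are aligned exactly when contracting them gives zero. A *bunch* is a set of consecutive aligned legs of one type. Let $\mathcal K_j$ consist of the nonzero signatures in $\mathcal S$ whose legs form one L-bunch and one R-bunch, each of size $j$.

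**Lemma 10.** *$\mathcal K_2$ is nonempty.*

*Proof.* Consider a nonzero signature with a bunch $Z$ of one type and two bunches $Y_1,Y_2$, possibly empty, of the other. Any two of these are adjacent. *Reduce* it by contracting legs of $Z$ with legs of the $Y_i$ for as long as the result can be kept nonzero. At the end, either $Z$ is empty or all remaining legs are aligned with $Z$. In both cases at most two bunches remain.

Start with $f$. While the integer charge $\#\mathrm L-\#\mathrm R$ is nonzero, add a copy of $g$ if it is positive, or of $f$ if it is negative, and reduce. The charge stays in $(-m,n]$ and increases by $n$ modulo $n+m$ at each step, so it reaches $0$. Just before the last reduction, $|Z|=|Y_1|+|Y_2|\ge3$. There are three possible outcomes.

- At least four legs remain. The result lies in $\mathcal K_j$ for some $j\ge2$.
- No legs remain. Undo two contractions in a bunch $Y_i$ of size at least $2$. This gives a member of $\mathcal K_2$.
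- A wire $W$ remains, with one leg from $Y_i$. If $|Y_i|\ge2$, undo one contraction in $Y_i$. Otherwise attach $W^{-1}$ to that leg before reducing. The full contraction is now nonzero, and the previous case applies.

Take the least $j\ge2$ with some $\Phi\in\mathcal K_j$, and suppose $j\ge3$. By minimality all legs of $\Phi$ are aligned, so $\Phi$ is a binary form of degree $2j$. Compose two copies along $j$ edges and contract one more pair. The result vanishes, again by minimality. Thus the span $V$ of the slices of $\Phi$ on $j+1$ legs satisfies $V\subseteq V^\perp$ for the pairing induced by $\varepsilon$. Hence $\dim V\le(j+2)/2<j$.

Let $q$ be a nonzero form of least degree $r$ whose contraction with $\Phi$ vanishes. Sylvester's theorem on Hankel ranks [IK99] gives $\dim V=\min(j,r)$. So $\dim V=r$, and $V^\perp$ is the space of multiples of $q$ of degree $j+1$. For each linear factor $u$ of $q$ we have $u^{j+1}\in V\subseteq V^\perp$. Therefore $q=u^r$. (This step is a variant of a lemma on transvectants in [Wey93].)

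In a basis with $u=\delta_0$, the greatest supported weight of the form $\Phi$ is $r-1$. Compose two copies with an overlap of $2(r-1)\le j$ legs. Each $\varepsilon$-edge has exactly one end equal to $1$, so all other legs are forced to $0$. The value is $\pm\binom{2r-2}{r-1}\Phi_{r-1}^2\ne0$. We obtain a signature $u^{\otimes a}\otimes(u^\perp)^{\otimes a}$, and Lemma 7(b) gives a bundle, a contradiction. ∎

Let $Q$ be the equality with leg pattern LLRR.

**Lemma 11.** *Either $\mathcal S$ has binaries, or $Q\in\mathcal S$ in some basis.*

*Proof.* View the members of $\mathcal K_2$ as operators on the three-dimensional symmetric subspace of $\mathbb C^2\otimes\mathbb C^2$. Let $\pi$ exchange the two tensor factors, and put $P=(I+\pi)/2$.

*Rank three is impossible.* Such a member has idempotent $P$, so $P\in\mathcal S$. On three strands, closing the first gives
$$\operatorname{tr}_1(P_{12}P_{23}P_{12})=(7I+4\pi)/8,$$
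whose eigenvalues have ratio $11/3$. By Lemma 5(c), both $e=I-\pi$ and $I+e$ lie in $\mathcal S$. Copies of $e$ on adjacent strands represent the Temperley–Lieb generators, and the closure of any word in them has value $2^{\#\text{loops}}$.

Draw the medial graph of a connected plane graph $\Gamma$ in horizontal slices, each containing a cup, a cap, or a vertex with two edges up and two down. Pad the slices to a common width with cups and caps, which adds a known number of free loops. Every noncrossing pairing is a word in the generators. Put $I+e$ at each vertex. Up to a known power of $2$, the value is the sum of $2^{\#\text{loops}}$ over all noncrossing resolutions. This sum is $2T_\Gamma(3,3)$. Evaluating the Tutte polynomial at $(3,3)$ is #P-hard on planar graphs [Ver05], a contradiction.

*Rank one gives binaries.* Such a member is $B\otimes C$ with $B,C$ symmetric. If exactly one factor is degenerate, one contraction gives a wire of rank one. If both are, Lemma 7(b) gives a bundle. So both are invertible and Lemma 9 applies.

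*Suppose all members have rank two.* The square of a member is nonzero, so its idempotent $X$ also has rank two. Write $X=P-B\otimes C$ with $B,C$ symmetric and $\operatorname{tr}(BC)=1$. Closing one strand gives the wire $\frac32I-BC$. If $BC$ were singular or not diagonalizable, Lemma 5 would give a wire of rank one. So it is neither.

Let $u_0,u_1$ be the isotropic directions of $C$, let $v_0,v_1$ be those of $B$, and put $G_{ab}=\langle u_a,v_b\rangle$. Then
$$X=\sum_{a,b}K_{ab}\,u_a^{\otimes2}\otimes v_b^{\otimes2},$$
where $K$ is the inverse transpose of the matrix $(G_{ab}^2)$. If $G$ has two zeros, then $X=Q$ in the basis $u_0,u_1$. If it has exactly one, we may take $C=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $B=\left[\begin{smallmatrix}0&1\\1&\gamma\end{smallmatrix}\right]$ up to scalars, with $\gamma\ne0$. Then $BC$ is not diagonalizable, which was excluded.

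Otherwise $K$ has no zero entry. Read $X$ sideways, as a $4\times4$ matrix from one LR pair to the other. This matrix is invertible and can be composed with its half-turn $\tilde X$. Hence $\mathcal S$ contains its inverse $\tilde X(X\tilde X)^{-1}$. In terms of the dual bases, this signature is
$$X'=\sum_{a,b}K_{ab}^{-1}\,(v_b^*)^{\otimes2}\otimes(u_a^*)^{\otimes2}\in\mathcal K_2.$$
In the original direction of composition,
$$XX'=\sum_{a,a'}\Big(\sum_bK_{ab}/K_{a'b}\Big)u_a^{\otimes2}\otimes(u_{a'}^*)^{\otimes2}.$$
The diagonal coefficients equal $2$, so this product is nonzero and has rank two. Its idempotent is $Q$ in the basis $u_0,u_1$. ∎

**Lemma 12.** *If $Q\in\mathcal S$, then $\mathcal S$ contains weighted equalities of both types.*

*Proof.* An $(a,b)$-*block* is a signature with legs of one type whose support is exactly $\{1^a0^b,0^a1^b\}$. Copies of $Q$ force adjacent legs to agree. So a symmetric $r$-ary signature in $\mathcal S$ yields an $(r,0)$-block if an end entry is nonzero. Otherwise it yields a $(j,r-j)$-block for each supported weight $j$. Both strings occur, since there is no bundle. Nesting and applying $Q$ turns an $(a,b)$-block into an $(Na,Nb)$-block.

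The pair is not separated, so some signature in $\mathcal F\cup\mathcal G$ yields a block with $a\ne b$. Hence, after rotating and scaling, we have an L-block $(a,b)$ and an R-block $(a',b')$ with $a+b=a'+b'$ and $c=a-a'>0$. If $a'=b=0$, we are done. Otherwise join them along $a'+b$ edges. The result forces $c$ L-legs to one value and $c$ R-legs to the opposite value, and both choices have nonzero weight. Scale either block by $c$, and use this gadget to flip its second group of legs. ∎

**Lemma 13.** *If $\mathcal S$ contains weighted equalities of both types and a nondiagonal symmetric signature, then $\mathcal S$ has binaries.*

*Proof.* The least arity $d$ is not $1$, and $d=2$ gives binaries. So Section 4.1 applies. We have three facts.

(i) A nonzero available unary function has full support and charge $0$. This holds because there is no bundle and $d$ is least.

(ii) A nonzero available binary function has support $\{00,11\}$, $\{01,10\}$ or $\{0,1\}^2$, by (C).

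(iii) If $h$ has full support and charges $(c,-c)$ with $c\ne0$, then $2c=0$ and $r:=h_{00}h_{11}/(h_{01}h_{10})=-1$.

To prove (iii), take $t\ge1$ with $tc\ne0$ and $r^t\ne-1$. The function
$$M_t(x,z)=\sum_yh(x,y)^t\,h(z,y)^{-t}$$
has charges $(tc,-tc)$, diagonal entries $2$, nonzero off-diagonal entries, and eigenvalues $2\pm\sqrt{2+r^t+r^{-t}}$. Unless their ratio is a root of unity, Lemma 5 makes a spectral projection available. It has full support, so it is $\varphi\otimes\psi$ for weighted equalities of some arity $c'<d$. We have $c'\ne1$, since no wire has rank one. An equality attached to $d$ or to $2d$ copies of $\varphi$ is a nonzero grid. So $\psi\in\mathcal S$ by Lemma 6(c), contradicting the choice of $d$.

Thus the ratio $\theta_t$ is a root of unity. If $|r|=1$ this is impossible, since the eigenvalues are distinct and nonnegative. Then $t=1$ forces $r=-1$, and $t=2$ forces $2c=0$. If $|r|\ne1$, then
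$$\theta_t+2+\theta_t^{-1}=16/(2-r^t-r^{-t})$$
takes infinitely many values in $\mathbb Q(r)$ for $t\equiv1\pmod d$. Only finitely many of these can come from roots of unity. This proves (iii).

Let $f$ be the nondiagonal signature, say of type L and arity $n$. Put $h_i(z,w)=f(z^i,w^{n-i})$. By (ii), $f_i=0$ exactly when $f_{n-i}=0$. Let $j$ be the least inner index with $f_j\ne0$. The function
$$T(x,y,z,w)=f(x,y,z^{j-1},w^{n-j-1})\,h_j^-(z,w)$$
has charges $(1,1,-1,-1)$, so it is a signature in $\mathcal S$ with pattern LLRR.

Suppose $f_0=f_n=0$. If $f_{j+1}\ne0$, then $\sum_wf(x,z^j,w^{n-j-1})h_{j+1}^-(z,w)$ has full support and charges $(1,-1)$, contradicting (iii). So $f_{j\pm1}=0$, and $T$ is $(\ne)\otimes(\ne)$.

Suppose $f_0f_n\ne0$. Then $d\mid n$ by (i). By (iii), $f_i\ne0$ implies $2i\equiv0\pmod d$. So no two consecutive entries are nonzero. Hence $T$ is the direct sum of the all-ones matrix on $\{01,10\}$ and
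$$\begin{bmatrix}1&f_{n-2}/f_n\\f_2/f_0&1\end{bmatrix}\quad\text{on }\{00,11\}.$$
The second block is the identity if $f_2=0$. Otherwise it has eigenvalues $1\pm i$, by (iii) applied to $h_2$. The eigenvalue $2$ therefore dominates, and its projection is $(\ne)\otimes(\ne)$.

In both cases Lemma 9 applies. ∎

Lemmas 9–13 prove Theorem 8 when there is no bundle.

### 4.3 Dichotomy when there is a bundle

Let $U_L$ and $U_R$ be the sets of unaries of each type, up to scalars, that have bundles. By Lemma 7, $\mathcal S$ contains a projector $u\otimes v$ and bundles $u^{\otimes N},v^{\otimes N}$. So $\{u,v\}$ is a load system with loads $\pm1\in\mathbb Z_N$. Every nonzero virtual unary has a bundle.

**Lemma 14.** *Either $\mathcal S$ has binaries, or in some basis $U_L=U_R=\{\delta_0\}$ or $U_L=U_R=\{\delta_0,\delta_1\}$.*

*Proof.* Take $u=v=\delta_0$. Join $w\in U_L$ to $w'\in U_R$ when $\langle w,w'\rangle\ne0$. By (B), $w\otimes w'\in\mathcal S$ for each such edge. By induction on distance, the whole component of $u$ and $v$ is virtual.

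Suppose one of the sets is a singleton, say $U_R=\{\delta_0\}$. Attaching copies of $u$ shows that every $g\in\mathcal G$ has $g_0\ne0$ and $g_1=0$. Truncating a nondegenerate $g$ at its next nonzero entry gives a virtual weighted equality of arity at least $2$. A unary of full support in $U_L$ would be virtual, and would give one in $U_R$. If $\delta_1\in U_L$, then (B) and Lemma 7(a) give $\delta_1\in U_R$. So $U_L=\{\delta_0\}$.

Suppose both sets have at least two elements. The non-edges form a matching. So the graph is connected unless $U_L$ and $U_R$ are dual bases, which is the last alternative of the lemma.

Assume it is connected, and let $f$ be a nondegenerate virtual L-signature of least arity $n$. Suppose $n\ge3$. Choose a basis with $\delta_0,\delta_1\in U_R$. Both $[f_0,\dots,f_{n-1}]$ and $[f_1,\dots,f_n]$ are degenerate while $f$ is not, so $f$ is a weighted equality. Minimality then forces $|U_R|=2$. Also $U_L$ contains both pins, so $|U_L|\ge3$ by connectivity. The same argument on the other side shows that a least nondegenerate virtual R-signature is binary. It maps $U_L$ injectively into $U_R$, a contradiction. So $n=2$, and likewise for type R. Apply Lemma 6(a). ∎

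From now on only pins have bundles, so no virtual unary has full support.

**Lemma 15.** *Take a load system of pins with finite $A$, and suppose there is a virtual weighted equality of type R. Suppose a symmetric L-signature $f\in\mathcal S$ becomes a weighted equality on attaching pins of the system, among them a $\delta_0$. Then the R-pin $\delta_0$ is in $\mathcal S$.*

*Proof.* Euclid's algorithm gives a virtual weighted equality $\psi$ of type R whose arity $c$ divides both arities. We have $c\ge2$. Attach copies of $\psi$ to the pinned $f$ until $c$ legs remain, and join $c-1$ of them to another copy. This is an invertible diagonal wire. As $f$ is symmetric, all marks can be placed in the gaps, and the pin $\delta_0$ in either one. Apply Lemma 6(a). ∎

**Lemma 16.** *If $U_L=U_R=\{\delta_0\}$, then $\mathcal S$ has binaries or all of $\mathcal F\cup\mathcal G$ is diagonal.*

*Proof.* As in Lemma 14, every signature in $\mathcal F\cup\mathcal G$ starts with a nonzero entry followed by $0$, and there are virtual weighted equalities of both types. Suppose, say, that an $n$-ary $f\in\mathcal F$ is not diagonal. Let $j$ be its least positive supported weight, so $2\le j<n$. Lemma 15 puts the R-pin $\delta_0$ in $\mathcal S$, and a bundle then gives the L-pin. Hence all virtual signatures lie in $\mathcal S$. If $\mathcal S$ does not have binaries, Section 4.1 applies with $d\ge3$ and $d\mid j$.

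Let $f'=[f_0,\dots,f_{j+1}]\in\mathcal S$. The unary function $f'(x^{j+1})$ has charge $1$, so $f_{j+1}=0$. Consider
$$h(y,z)=\sum_{w_1,\dots,w_{j-1}}\ \prod_{i=0}^{j-1}f'(y,w_i^{\,i},z,w_{i+1}^{\,j-1-i}).$$
This network is planar and each variable occurs $j$ times, so $h$ is available. We have $h(0,0)=f_0^j$ and $h(0,1)=h(1,0)=f_j^j$. The factor with $i=0$ shows $h(1,1)=0$. By (C), $E_1\in\mathcal S$. So $\delta_1$ has a bundle, a contradiction. ∎

**Lemma 17.** *If $U_L=U_R=\{\delta_0,\delta_1\}$, then the conclusion of Theorem 8 holds.*

*Proof.* By (B), $E_0,E_1\in\mathcal S$. Choose $N$ so that all four pins have bundles of size $N$. We may assume that $\mathcal S$ does not have binaries, and that some $n$-ary $f\in\mathcal F$ has an inner entry $f_j\ne0$.

*Step 1: the four pins form a load system.* Call a tensor product of pins a *word*. Put $N-1$ copies of $f$ in a row, with $j$ legs up and $n-j$ down. Attach $\delta_1^{\otimes jN}$ above and $\delta_0^{\otimes(n-j)N}$ below. The unused legs give the cyclic R-word $1^j0^{n-j}$.

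Attach $n-2$ legs of another $f$ to this word, leaving either of its adjacent pairs $01$ and $10$. The two free legs of $f$ accept both $01$ and $10$. So this gadget transposes adjacent R-pins. We can also insert and delete adjacent L- and R-pins of equal value, and runs of $N$ equal pins.

Count the ones and zeros of a word, with R-pins positive and L-pins negative. These moves show that membership in $\mathcal S$ depends only on the counts modulo $N$. So the counts of the words in $\mathcal S$ form a subgroup $\Lambda'\supseteq N\mathbb Z^2$, and we take $A=\mathbb Z^2/\Lambda'$. Pinning all legs of a signature shows that $\Lambda'$ contains the count of each of its supported inputs.

No symmetric signature in $\mathcal S$ has two consecutive nonzero entries, since pinning would give a virtual unary of full support. Thus $f$ with $j-1$ ones and $n-j-1$ zeros attached is a virtual $\ne$ of type L. A nondiagonal member of $\mathcal G$ would give one of type R, and hence binaries. So $\mathcal G$ is diagonal. Its nondegenerate member is a weighted equality.

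*Step 2: a forbidden grid.* We claim that no grid over $\mathcal S$ has exactly two satisfying assignments which, at some $\mathcal F$-vertex, differ on exactly two edges, reading $01$ and $10$.

Otherwise delete that vertex and attach the appropriate pins to its other edges. We get a binary R-signature $C$, with marks in its two gaps and $C_{01}C_{10}\ne0$. Pinning one leg shows $C_{00}=C_{11}=0$. Compose $C$ with the virtual $\ne$. By Lemma 6(a), the $\ne$ of type L is in $\mathcal S$. Join two copies of a weighted equality of type R through copies of $\ne$, on all legs but one. This gives $\ne$ of type R, a contradiction.

*Step 3: no long progression.* Let $\mathcal S$ contain a weighted equality of type R and arity $k$, so $k\ge2$. Suppose a progression with difference $(1,1)$ and $\lceil k/2\rceil$ terms lies, modulo $\Lambda'$, in the boxes $\mathcal B_{j,n}$ of the nonzero inner entries of members of $\mathcal F$.

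For a term $\lambda\in\mathcal B_{j,n}$, take the corresponding pinned $\ne$ with pins of count $\lambda$ on one side and the rest on the other. The rest have load $-\lambda-(1,1)$. So consecutive terms can be placed in parallel, with faces of load zero between them. Arrange $2N$ weighted equalities in a cycle. Join neighbors alternately by $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ such parallel edges, repeating the same pattern $N$ times. The two large faces also have load zero. Discharging all faces gives a grid forbidden by Step 2. So no such progression exists.

*Step 4: the pair is an exact system.* Suppose a nondiagonal $f\in\mathcal F$ has two nonzero entries. After possibly exchanging $0$ and $1$, it has successive supported weights $i<j<n$. Lemma 15 gives $(0,1)\in\Lambda'$, and hence $(j,0)\in\Lambda'$. Then $\mathcal B_{j,n}+\Lambda'=\mathbb Z^2$, contradicting Step 3. So the pair is an exact system. Its parameter $k$ is the arity of a weighted equality of type R in $\mathcal S$, and $\Lambda\subseteq\Lambda'$. Step 3 gives $k>2\ell$.

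*Step 5: the system is rigid.* Suppose satisfying assignments $\sigma,\tau$ differ at an exact vertex. At each $\mathrm{Ex}_{j,n}$, half of the differing edges have $\sigma=1$. If more than two edges differ there, choose two that are consecutive among the differing edges and have opposite values.

Split the vertex into two copies of $\mathrm{Ex}_{j,n}$. One receives these two edges and those between them, and the other receives the rest. Complete both with pins, placed in their common face. The pins have total count $(j,n-j)$, so they can be discharged. Both $\sigma$ and $\tau$ extend to the new grid.

Repeat until each exact vertex has zero or two differing edges. Take a component $H$ of the differing edges that contains an exact vertex, and pin all other edges according to $\sigma$. The constraints on $H$ are connected equalities and disequalities, so there are exactly two satisfying assignments. This contradicts Step 2. ∎

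This completes the proof of Theorem 8.

## 5 Dichotomy for Separated Pairs

**Theorem 18.** *A separated pair that is not in case (4) is #P-hard.*

*Proof.* By (A) we may delete the signatures that are not tight and replace the others by $\mathrm{Ex}_{pn,n}$. Both sides are nonempty, and some signature $f^*$ has $2\le pn\le n-2$. Suppose the problem is not #P-hard, and choose $\mathcal S$ for this new pair. Repeated attachment, as in Euclid's algorithm, gives the same signature $\mathrm{Ex}_{j,n}$, with $j=pn$, on both sides.

We claim that $(\ne)\otimes(\ne)\in\mathcal S$. If $p=1/2$, join the two along $n-2$ edges. The eigenvalues on the symmetric subspace are $\binom{n-2}{j}$, $2\binom{n-2}{j-1}$ and $\binom{n-2}{j-2}$. The middle one dominates, and its projection is the claimed signature. If $p\ne1/2$, joining along $n-1$ edges gives a diagonal wire with ratio $(n-j)/j\ne1$. So $E_0,E_1\in\mathcal S$. Now join along $n-2$ edges pinned to weight $j-1$.

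Lemma 6(b) applies with $\mathcal T=\mathcal F\cup\mathcal G$. For $p=1/2$, closing a signature of either side with copies of $\ne$ gives nonzero grids with loads of both signs. For $p\ne1/2$, sum $\sigma(e)-p$ over all edges from each side. This shows that every nonzero grid has load $0$.

So the problem with $\ne$ added to both sides is not #P-hard, and must be in a tractable class of Theorem 4. The slices of $f^*$ on two legs span a space of dimension three, in any basis. For the symmetric signatures allowed there in cases (1), (2), (3) and (5), this dimension is at most two. In the remaining case, (A) makes every grid containing $f^*$ vanish. But repeated attachment, starting from $f^*$ and any signature of the other side, ends in a grid of positive value. ∎

## 6 Exact Systems

**Lemma 19.** *If an exact system contains $\mathrm{Ex}_{j,n}$, then $\ell\ge2\min(j,n-j)\ge2$. If also $n\ge k$, then $k\le2\ell$.*

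*Proof.* By symmetry assume $e=n-2j\ge0$. Write $i=qj+\rho$ with $0\le\rho<j$. Modulo $\Lambda$ we have $(i,i)\equiv(\rho,\rho-qe)$, and $k\mathbb Z^2\subseteq\Lambda$. So $(i,i)\in\mathcal B_{j,n}+\Lambda$ whenever $-qe$ is congruent modulo $k$ to an integer in $[0,e]$. The values $q=-1,0$ prove the first claim.

If $e\ge k-1$, every $q$ qualifies. Otherwise put $t=k-e$, so that $t\le2j$ when $n\ge k$. Every $q$ with $-\lfloor k/t\rfloor\le q<\lfloor k/t\rfloor$ qualifies. Hence $\ell\ge2j\lfloor k/t\rfloor\ge t\lfloor k/t\rfloor\ge k/2$. ∎

**Theorem 20.** *A rigid exact system is in $\mathrm{FP}^{\mathrm{NP}}$. An exact system with $k\ge12\ell$ is rigid and in FP.*

*Proof.* It suffices to treat connected instances that contain an exact vertex. Contract each maximal connected set of diagonal vertices to a *variable*, and call the exact vertices *constraints*. A variable that admits both values has degree at least $k$. Under rigidity there is at most one satisfying assignment. An NP oracle finds it, and we output its weight.

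Now let $k\ge12\ell$. Consider the following linear program. Each variable lies in the convex hull of its admissible values. The neighbors of each constraint lie in the convex hull of the Boolean solutions of that constraint. We show that if a satisfying assignment $\sigma$ exists, it is the only feasible point. The algorithm then looks for a feasible point, outputs its weight if it is Boolean, and outputs $0$ otherwise.

Suppose a feasible point differs from $\sigma$ on a nonempty set $D$ of variables. Let $H$ be a component of the plane subgraph formed by all edges at $D$. The local solutions in each convex combination agree with $\sigma$ outside $D$. This has three consequences for a constraint in $H$.

- It has at least two distinct neighbors in $D$.
- Each of these is joined to it by at most $\min(j,n-j)\le\ell$ edges.
- If there are exactly two, they have opposite $\sigma$-values and the same multiplicity $\alpha$.

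Repeatedly merge two edges of $H$ that bound a face of length two. Next replace each constraint of degree two by an edge, and merge again. We claim that each remaining edge represents at most $\ell$ original edges at a variable.

Only the second merging needs proof. It merges a row of constraints between two variables, with multiplicities $\alpha_1,\alpha_2,\dots$. Let $\lambda_i$ count the ones and zeros of $\sigma$ on the edges outside $H$ to the left of the $i$-th constraint. The edges entering any face of $H$ have total count in $\Lambda$, as one sees by summing over the vertices inside it. Hence
$$\lambda_{i+1}\equiv\lambda_i+\alpha_i(1,1)\pmod\Lambda.$$
Also $\lambda_i+(t,t)$ lies in the box of the $i$-th constraint for $0\le t<\alpha_i$. So $\sum_i\alpha_i\le\ell$, as claimed.

In the final graph, variables have degree at least $12$, constraints have degree at least $3$, no two constraints are adjacent, and faces have length at least $3$. Give each corner at a vertex $v$ the angle $2\pi/\deg v$. A triangle has angle sum at most $2\pi/3+2\cdot\pi/6=\pi$. A face of length $r\ge4$ has angle sum at most $5\pi r/12\le(r-2)\pi$. Summing over faces gives $V-E+F\le0$, contrary to Euler's formula. ∎

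*Remark.* For $\text{Pl-Holant}(\mathrm{Ex}_{2,5}\mid=_k)$, the map $(a,b)\mapsto3a-2b\bmod k$ vanishes on $\Lambda$, sends $(1,1)$ to $1$, and sends the box to $\{-4,-2,-1,0,1,3\}$. So for $k\ge48$ we have $\ell=4$, and the problem is in FP. The slice dimension used in Theorem 18 excludes cases (1), (2), (3) and (5). Since the form $=_k$ has distinct roots, separation would force $p\ge1-1/k$ and make $\mathrm{Ex}_{2,5}$ degenerate. Thus case (6) contains tractable problems that no other case covers.

## 7 Main Theorem

*Proof of Theorem 1.* The upper bounds were proved in Section 2 and Theorem 20. Suppose the problem is not #P-hard. If one side has only degenerate signatures, case (1) holds. If the pair is separated, Theorem 18 gives case (4). Otherwise Theorem 8 applies. If $\mathcal S$ has binaries, Theorem 4 gives one of (1)–(5). If all signatures are diagonal, they lie in $\mathscr P$. The remaining outcome is case (6). ∎

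*Proof of Corollary 2.* Suppose the pair is an exact system in some basis. If all arities equal $n$, then $k=n$. If all are at most $4$, then $k\le4$. An image of $=_3$ or $=_4$ has distinct roots, so it is not exact. It must be a weighted equality, and again $k\le4$. Lemma 19 gives $k\le2\ell$ in each case, which excludes (6). ∎

*Proof of Corollary 3.* The form $=_3$ has distinct roots, so cases (3) and (5) cannot occur. Up to scalars, its symmetries are generated by $\operatorname{diag}(1,\omega)$ and the exchange of $0$ and $1$.

Case (1) and the class $\mathscr P$ give the degenerate and diagonal signatures. Every nondegenerate symmetric ternary affine signature is an image of $=_3$ under a change of basis preserving $\mathscr A$. So $\mathscr A$ gives the affine signatures, up to $\operatorname{diag}(1,\omega)$.

A ternary signature is a matchgate exactly when its supported weights have one parity. So the class $\mathscr M$ applies exactly when $f$ and $=_3$ are eigenvectors of a common nonscalar involution. Up to $\operatorname{diag}(1,\omega)$, this involution is the exchange of $0$ and $1$. This gives $[a,b,b,a]$ and $[a,b,-b,-a]$.

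In case (4) we have $p\ge2/3$, and $p>2/3$ makes $f$ degenerate. For $p=2/3$, the form $f$ is divisible by $u^2$ for a unary $u=[u_0,u_1]$ with $u_0^3+u_1^3=0$. Up to $\operatorname{diag}(1,\omega)$ we have $u=[1,-1]$. Then $(-1)^if_i$ is linear in $i$, which is the last family. ∎

## References

[CC17] J.-Y. Cai and X. Chen. *Complexity Dichotomies for Counting Problems, Vol. 1.* Cambridge University Press, 2017.

[CF23] J.-Y. Cai and A. Z. Fan. Planar 3-way edge perfect matching leads to a Holant dichotomy. arXiv:2303.16705.

[CFGW22] J.-Y. Cai, Z. Fu, H. Guo and T. Williams. FKT is not universal: a planar Holant dichotomy for symmetric constraints. *Theory Comput. Syst.* 66, 2022. Full version: arXiv:1505.02993.

[CFL21] J.-Y. Cai, A. Z. Fan and Y. Liu. Bipartite 3-regular counting problems with mixed signs. arXiv:2110.01173.

[CGW16] J.-Y. Cai, H. Guo and T. Williams. A complete dichotomy rises from the capture of vanishing signatures. *SIAM J. Comput.* 45, 2016.

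[CKW12] J.-Y. Cai, M. Kowalczyk and T. Williams. Gadgets and anti-gadgets leading to a complexity dichotomy. ITCS 2012.

[FC20] A. Z. Fan and J.-Y. Cai. Dichotomy result on 3-regular bipartite non-negative functions. arXiv:2011.09110.

[IK99] A. Iarrobino and V. Kanev. *Power Sums, Gorenstein Algebras, and Determinantal Loci.* Springer, 1999.

[Liu26] Y. Liu. A dichotomy for cubic bipartite Holant problems with complex algebraic weights. arXiv:2609.33473.

[LMW26] C. Liu, B. Meng and J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081.

[LW18] J. Lin and H. Wang. The complexity of Boolean Holant problems with nonnegative weights. *SIAM J. Comput.* 47, 2018.

[MR01] C. Moore and J. M. Robson. Hard tiling problems with simple tiles. *Discrete Comput. Geom.* 26, 2001.

[MWX25] B. Meng, J. Wang and M. Xia. The $\mathrm{FP}^{\mathrm{NP}}$ versus #P dichotomy for #EO. STOC 2025.

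[Und26] Tractability of planar counting problems is undecidable on small domains. arXiv:2612.20631.

[Ver05] D. Vertigan. The computational complexity of Tutte invariants for planar graphs. *SIAM J. Comput.* 35, 2005.

[Wey93] J. Weyman. Gordan ideals in the theory of binary forms. *J. Algebra* 161, 1993.
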